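\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cD}{{\cal D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{titlepage}
\begin{center}
\Large\bf The Vacua of Gaugino Condensation\\ in $Z_N$ Orbifold Compactifications
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
\noindent
We determine analytically where the modular invariant potential of gaugino
condensation with Dedekind threshold corrections can have minima. The results
hold in both the chiral and the linear representation of the dilaton and cover
the whole moduli space. We prove for this potential the conjecture of Cveti\v c,
Font, Ib\'a\~nez, L\"ust and Quevedo on the location of the stationary points.
For one condensate, or without a Green--Schwarz term, we classify the values of
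the moduli at all local minima, whatever the K\"ahler potential of the dilaton.
For any number of condensates and the one-loop Green--Schwarz K\"ahler potential
we exclude de Sitter vacua at weak coupling, with no assumption on the F-terms.
This no-go theorem does not extend to general modular covariant superpotentials:
after multiplication by a cubic polynomial in $j(T)$, de Sitter minima exist
even for the tree-level K\"ahler potential.
\end{abstract}
\vfill
\end{titlepage}

We consider the four-dimensional $N=1$ effective supergravity of heterotic
orbifolds with a hidden sector in which gauginos condense. The condensates
generate a potential for the dilaton and the K\"ahler moduli $T^A$. The moduli
enter through the Dedekind function in the one-loop gauge couplings \cite{DKL}.
The dilaton can be placed in a chiral multiplet $S$ or in a linear multiplet
$L$.

Gaida and L\"ust \cite{GL} showed that on the mass shell the two representations
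give the same potential, with the Peccei--Quinn symmetry intact, and they
evaluated it for $Z_N$ orbifolds without a Green--Schwarz term. Off-shell
formulations were given in \cite{BDQQ}. Bin\'etruy, Gaillard and Wu \cite{BGW}
included the Green--Schwarz term, several condensates and arbitrary corrections
to the K\"ahler potential of the dilaton. The potential is therefore well
established.

Much less has been proved about its minima. The self-dual points $T=1$ and
$T=\rho=e^{i\pi/6}$ are always stationary. They provide the Minkowski vacua of
\cite{BGW}, and their stability has been studied for one modulus
\cite{CFILQ,GIU,LRW}, for three moduli \cite{KW} and with a Wilson line
\cite{LRW2}. The other stationary points, such as the minimum at $T\simeq1.23$
\cite{FILQ}, have been located numerically. Cveti\v c et al.\ \cite{CFILQ}
conjectured that they all lie on the real axis or on the boundary of the
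fundamental domain. This is false when the superpotential contains certain
additional modular functions $H(T)$ \cite{NPP,LRW}. For the Dedekind
superpotential itself we know of no proof.

The situation for de Sitter vacua is similar. Numerical searches found none
\cite{PRZ,GIU}. Leedom, Righi and Westphal \cite{LRW} excluded them, for general
$H(T)$, when the dilaton F-term vanishes and, for the tree-level K\"ahler
potential, when the modulus F-term vanishes. They also treated a class of
extrema with Green--Schwarz mixing. This leaves the generic case open: can there
be vacua of positive energy at points without any symmetry, with supersymmetry
broken by the dilaton and the moduli together?

We answer this question and prove the conjecture for Dedekind thresholds. There
are four results, each stated precisely after its derivation.
\begin{itemize}
\item[(I)] All stationary points lie on the curves proposed in \cite{CFILQ}, for
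any dilaton sector and with the Green--Schwarz term included.
\item[(II)] For one condensate, or without a Green--Schwarz term, the possible
values of a modulus in a vacuum are fixed by one number proportional to
$V/m_{3/2}^2$. For a hidden $E_8$, every vacuum with $V\ge0$ has the moduli that
appear in the potential at self-dual points.
\item[(III)] With the one-loop K\"ahler potential there is no de Sitter vacuum
at weak coupling, for any number of condensates.
\item[(IV)] With a factor $H(T)$ there are de Sitter vacua already for the
tree-level K\"ahler potential, for every value $0<V/m_{3/2}^2<1$.
\end{itemize}

We first recall the potential in both representations. Next we prove
inequalities for Eisenstein series which give (I) and (II), and we work out the
orbifold without Green--Schwarz term as an example. The last two parts concern
de Sitter vacua.\footnote{We set the reduced Planck mass to one and write
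$m=m_{3/2}$. A vacuum is a local minimum of $V$, with flat directions allowed.
Matter fields are set to zero, as in \cite{GL}.}

\vspace{1cm}

This part collects known material. Let $T=x+iy$ with $x>0$, $q=e^{-2\pi T}$ and
$\eta=q^{1/24}\prod_n(1-q^n)$. With $d_k(n)=\sum_{l|n}l^k$ the Eisenstein series
are $E_2=1-24\sum d_1(n)q^n$, $E_4=1+240\sum d_3(n)q^n$ and
$E_6=1-504\sum d_5(n)q^n$. We define
\begin{equation}
\phi=-\ln\left[(T+\bar T)|\eta|^4\right],\qquad
X=2x\,\partial_T\phi=\frac{\pi x}{3}E_2-1,\qquad N=|X|^2 .
\end{equation}
Thus $X=(T+\bar T)\hat G_2/2\pi$. The functions $\phi$ and $N$ are invariant
under $PSL(2,{\bf Z})$ and under $T\to\bar T$.

In terms of a modular invariant chiral dilaton the theory is \cite{DFKZ,LRW}
\begin{equation}\label{model}
\begin{gathered}
K=k(\sigma)-\sum_A\ln(T^A+\bar T^A),\qquad
W=\Omega(S)\prod_A\eta(T^A)^{-2},\\
\sigma=S+\bar S-\sum_A\delta_A\phi_A .
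\end{gathered}
\end{equation}
The $\delta_A$ are the Green--Schwarz coefficients. At one loop $k=-\ln\sigma$
and $\sigma=2/g^2$, but we allow any smooth $k$. Condensation gives
$\Omega=\sum_ac_ae^{-S/b_a}$, but we allow any holomorphic $\Omega$. For a hidden
$E_8$ one has $b=30/8\pi^2$, and in the symmetric $(2,2)$ orbifolds
$0\le\delta_A\le30/8\pi^2$ \cite{DFKZ}.

Put $\ell=-k'(\sigma)$ and $G=K+\ln|W|^2$. In the frame $\theta=\partial\sigma$,
$e_A=dT^A/2x_A$ the K\"ahler metric is
$k''|\theta|^2+\sum_A(1+\delta_A\ell)|e_A|^2$, which we assume to be positive.
In the same frame
\[
\partial G=(\Omega'/\Omega-\ell)\,\theta
 +\sum_A(1+\delta_A\Omega'/\Omega)\,X_A\,e_A .
\]
The scalar potential is therefore\footnote{In \cite{GL} the superpotential is a
sum over the three planes, and the moduli term printed there reads $|3X+2|^2$ in
our notation. This is not invariant under $T\to1/T$. Our statements refer to the
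modular invariant form (\ref{V}) used in the later literature.}
\begin{equation}\label{V}
V=e^{k+\sum\phi_A}\left[\frac{|\Omega'-\ell\Omega|^2}{k''}
 +\sum_A\frac{|\Omega+\delta_A\Omega'|^2}{1+\delta_A\ell}\,N_A-3|\Omega|^2\right].
\end{equation}

For one condensate, $\Omega=ce^{-S/b}$, the potential does not depend on
$\im S$. This is the case with an exact Peccei--Quinn symmetry. Since $k''>0$,
we can use $\ell$ as a coordinate in place of $\re S$. With $p_A=1-\delta_A/b$
we get
\begin{equation}\label{VL}
\begin{gathered}
V=m^2\left[\frac{(\ell+1/b)^2}{k''}
 +\sum_A\frac{p_A^2N_A}{1+\delta_A\ell}-3\right],\\
m^2=|c|^2\exp\Big(k-\frac{\sigma}{b}+\sum_Ap_A\phi_A\Big).
\end{gathered}
\end{equation}
Writing $k=\ln\ell+g(\ell)$, one finds $1/k''=(1+\ell\,dg/d\ell)/\ell^2$. Then
(\ref{VL}) is the potential of the $L$-representation, eqs.~(2.28) and (2.34) of
\cite{BGW}, where the $\delta_A$ are taken equal. At tree level $\ell=L/2$ in the
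normalization of \cite{GL}. Stationary points and minima do not depend on
coordinates, so our conclusions are the same in the two representations. A
modulus with $p_A=0$ drops out of (\ref{VL}).

We shall vary one modulus at a time and omit its index. By (\ref{V}),
\begin{equation}\label{F}
V=F(\phi,N),\qquad F_{NN}=0,\qquad F_N\ge0,
\end{equation}
and $F_N>0$ unless $\Omega+\delta\Omega'=0$. Two cases are simpler:
\begin{itemize}
\item[(a)] $\delta_A=0$ and $m\ne0$. We vary $T^A$ at fixed $S$ and put $p_A=1$.
\item[(b)] There is one condensate and $p_A\ne0$. We vary $T^A$ at fixed $\ell$.
\end{itemize}
In both cases $V$ is a positive multiple of $e^{p\phi}(a+N)$ with a real constant
$a$, and
\begin{equation}\label{lambda}
\lambda_A\equiv\frac{F_\phi}{F_N}=p\,(a+N)
 =\frac{1+\delta_A\ell}{p_A}\,\frac{V}{m^2}.
\end{equation}

\vspace{1cm}

We now locate the stationary points of an arbitrary function (\ref{F}) with
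$F_N>0$. By the symmetries of $\phi$ and $N$ we may take $T$ in the closure of
the half fundamental domain
\[
\cD=\{\,x>0,\quad 0<y<1/2,\quad |T|>1\,\}.
\]
Its boundary consists of the corners $1$ and $\rho$, the two half-lines $y=0$
and $y=1/2$, and the arc $T=e^{i\vartheta}$, $0<\vartheta<\pi/6$.

Let $Y=(\pi x/3)^2E_4$, $Z=(\pi x/3)^3E_6$ and $D=2x\partial_T$. Ramanujan's
differential equations \cite{Zagier} take the form
\begin{equation}\label{ram}
\begin{aligned}
DX&=Y-X^2-X,&\qquad \bar DX&=X+1,\\
DY&=4(Z-XY)-2Y,& \bar DY&=2Y,\\
DZ&=6(Y^2-XZ)-3Z,& \bar DZ&=3Z .
\end{aligned}
\end{equation}
They give $DN=\bar X(Y-X^2)+X$. Multiplying by $\bar D\phi=\bar X$ and taking the
imaginary part, we obtain
\begin{equation}\label{J}
J\equiv\phi_xN_y-\phi_yN_x=-\frac{1}{x^2}\,\im(\bar X^2Y).
\end{equation}
At a stationary point $F_\phi\,d\phi+F_N\,dN=0$, and hence $J=0$. This condition
contains no parameter of the model. We claim that
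\begin{equation}\label{key}
\im(\bar X^2Y)<0\qquad\text{in }\cD .
\end{equation}
The proof combines $q$-expansions with the minimum principle on $\cD$. Both are
familiar tools in extremal problems for modular functions \cite{OPS}.

In the closure of $\cD$ we have $x\ge\sqrt3/2$, so $r=|q|<0.0044$. As
$d_1(n)\le d_3(n)\le n^4$,
\begin{equation}\label{tail}
\sum_{n\ge2}n\,d_k(n)\,r^{n-1}\le\sum_{n\ge2}n^5r^{n-1}
\le\frac{32r}{1-(3/2)^5r}<0.15\qquad(k=1,3).
\end{equation}
Now $\im q^n=-r^n\sin2\pi ny$ and $|\sin nt|\le n|\sin t|$. The first term of
each series therefore decides the sign, and
\begin{equation}\label{signs}
\im X>0,\qquad \im Y<0\qquad\text{for }0<y<1/2,\ x\ge\sqrt3/2 .
\end{equation}

Under $T\to1/T$ one has $X\to-(T/\bar T)X$, $E_4\to T^4E_4$ and $E_6\to-T^6E_6$.
On the unit circle $1/T=\bar T$, so
\begin{equation}\label{real}
iTX,\quad(iT)^2Y,\quad(iT)^3Z\qquad\text{are real for }|T|=1 .
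\end{equation}
On the two half-lines $X$, $Y$ and $Z$ are real themselves. At the corners this
forces $X(1)=X(\rho)=Y(\rho)=Z(1)=0$. On both half-lines (\ref{tail}) gives
\[
\begin{aligned}
\partial_x(xE_2)&=1+24\sum_nd_1(n)(2\pi nx-1)q^n\\
&\ge1-24\,(1.15)\,2\pi x\,e^{-2\pi x}>0.3 ,
\end{aligned}
\]
so $X$ is increasing and positive there. Also $Y>0$ on both. For $y=0$ this is
obvious, and for $y=1/2$ it follows from $E_4(\rho)=0$ and
$\partial_xE_4=-480\pi\sum n\,d_3(n)(-r)^n>0$. Together with (\ref{signs}) we
have recovered the known fact that $X$ vanishes only at the self-dual points.

Although $X$ is not holomorphic, both of the functions
\begin{equation}
h_1=\frac{\re(TX)}{x}=\frac{\pi}{3}\re(TE_2)-1,\qquad h_2=\im(T^2E_4)
\end{equation}
are harmonic. They vanish on the arc by (\ref{real}). On the half-lines $h_1=X$
and $h_2=2xyE_4$, which are non-negative. For $x\to\infty$ we have $h_1\to\infty$
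and $h_2=2xy+o(1)$, uniformly in $y$. Neither function vanishes identically, so
by the minimum principle both are positive in $\cD$. Combining this with
(\ref{signs}), and writing $\vartheta=\arg T\in(0,\pi/6)$, we find
\begin{equation}
0<\arg X<\frac{\pi}{2}-\vartheta,\qquad -2\vartheta<\arg Y<0 .
\end{equation}
Hence $-\pi<\arg Y-2\arg X<0$, which proves (\ref{key}).

The function $J$ also controls stability transverse to the half-lines. There
$\phi_y=N_y=V_{xy}=0$ by reflection symmetry. At a stationary point
$F_\phi=-F_NN_x/\phi_x$ with $\phi_x=X/x$, so
\begin{equation}\label{Vyy}
V_{yy}=\frac{F_N}{\phi_x}\,\partial_yJ
 =\frac{F_N}{x}\left(2Y\,\partial_y\im X-X\,\partial_y\im Y\right).
\end{equation}
By (\ref{tail}), both $\partial_y\im X$ and $-\partial_y\im Y$ are positive for
$y=0$ and negative for $y=1/2$. The same is then true of $V_{yy}$. We have
shown:

\medskip\noindent
{\bf (I)} {\em Let $k$, $\Omega$ and $\delta_A$ be arbitrary. At a stationary
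point of (\ref{V}), every modulus with $\Omega+\delta_A\Omega'\ne0$ lies on the
boundary of $\cD$, up to a modular transformation. In a vacuum it does not lie
on the open half-line $y=1/2$.}

\vspace{1cm}

It remains to study the real axis and the arc. Both are hyperbolic geodesics. Let
$s$ be the arc length from $T=1$ in the metric $|dT|/x$, and let a dot denote
$d/ds$. Put $\epsilon=1$ on the real axis and $\epsilon=iT$ on the arc. Then
$d/ds=(\epsilon D+\bar\epsilon\bar D)/2$ and
$\dot\epsilon=\epsilon(\epsilon-\bar\epsilon)/2$. The functions $\cX=\epsilon X$,
$\cY=\epsilon^2Y$ and $\cZ=\epsilon^3Z$ are real, and (\ref{ram}) becomes
\begin{equation}\label{ode}
\begin{aligned}
\dot\phi&=\cX,&\qquad 2\dot\cX&=1+\cY-\cX^2,\\
\dot\cY&=2(\cZ-\cX\cY),& \dot\cZ&=3(\cY^2-\cX\cZ).
\end{aligned}
\end{equation}
Since $N=\cX^2$, we have $\dot V=\cX(F_\phi+2F_N\dot\cX)$. At a stationary point
with $\cX\ne0$ this gives
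\begin{equation}\label{second}
F_\phi=-2F_N\dot\cX,\qquad
\ddot V=\cX^2\left(F_{\phi\phi}+4F_{\phi N}\dot\cX\right)+2F_N\cX\ddot\cX .
\end{equation}
One constant will appear throughout:
\begin{equation}
Y_*=Y(1)=\frac{\Gamma(1/4)^8}{192\pi^4}\simeq1.596 .
\end{equation}
The proofs only use $Y_*>(\pi/3)^2(1+240e^{-2\pi})>3/2$.

On the real axis $s=\ln x$, and $\cX$ is odd in $s$, so $\ddot\cX=0$ at $T=1$.
With $z=2\pi nx$ we have
\[
\begin{aligned}
\cX&=\frac{\pi x}{3}-1-4\sum_n\frac{d_1(n)}{n}\,ze^{-z},\\
\frac{d^3\cX}{ds^3}&=\frac{\pi x}{3}
 +4\sum_n\frac{d_1(n)}{n}\,(z^4-6z^3+7z^2-z)\,e^{-z}.
\end{aligned}
\]
Every term in the second line is positive, because $z\ge2\pi>6$. Therefore
\begin{equation}\label{axis}
\cX>0,\qquad 2\dot\cX>1+Y_*,\qquad\ddot\cX>0\qquad\text{for real }T>1 .
\end{equation}

On the arc $\im X=-x\cX$, so $\cX<0$ by (\ref{signs}). The function $\cY$ equals
$-Y_*$ at $T=1$ and has no zero on the open arc, again by (\ref{signs}), so
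$\cY<0$. Since $\sqrt3/2\le x\le1$, the bound (\ref{tail}) gives
\[
\begin{aligned}
|\cY|&\le(\pi/3)^2\,[1+240\,(0.0044)(1.15)]<2.5,\\
|\cX|&\le|\pi x/3-1|+8\pi\,(0.0044)(1.15)<0.23 .
\end{aligned}
\]
Hence $-0.8<\dot\cX<1/2$. To bound $\ddot\cX=\cZ-\cX\cY-\cX\dot\cX$ we use the
following consequence of (\ref{ode}):
\begin{equation}
\frac{d}{ds}\left[e^{3\phi}(\cZ+24\cX)\right]
 =e^{3\phi}\left[3(\cY+2)^2+60\cX^2\right]>0 .
\end{equation}
The bracket on the left vanishes at $T=1$. Thus $\cZ>24|\cX|$, and
$\ddot\cX>(24-2.5-0.8)|\cX|$. Altogether,
\begin{equation}\label{arc}
\cX<0,\qquad-0.8<\dot\cX<\tfrac12,\qquad\ddot\cX>20\,|\cX|
\qquad\text{on the open arc.}
\end{equation}

We apply this to the cases (a) and (b), where
\[
\dot V=F_N\,\cX\,Q,\qquad Q=p(a+\cX^2)+2\dot\cX,\qquad
\dot Q=2(p\cX\dot\cX+\ddot\cX).
\]
For $|p|\le25$, (\ref{arc}) gives $\dot Q>0$ on the whole open arc. Every
stationary point there has $\ddot V=F_N\cX\dot Q<0$ and is unstable. A stationary
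point on the real axis has $\lambda=-2\dot\cX<-1-Y_*$. For $p>0$ it has
$\ddot V>0$ by (\ref{axis}), and it has $V_{yy}>0$ by (\ref{Vyy}).

At a self-dual point, (\ref{ram}) shows that the Hessian $M$ of $\phi$ in an
orthonormal frame has the eigenvalues $(1\pm|Y|)/2$. The Hessian of $N$ is $2M^2$,
so that of $V$ is $F_NM(\lambda+2M)$. At $\rho$ this is positive for $\lambda>-1$,
and at $T=1$ it is positive for $-1-Y_*<\lambda<Y_*-1$. Outside the closures of
these ranges it has a negative eigenvalue.

Two of the endpoints can be excluded as well. If $\lambda=Y_*-1$ at $T=1$, then
$Q$ vanishes at the beginning of the arc and is positive afterwards, so $V$
decreases away from $T=1$. If $\lambda=-1$ at $\rho$, then $Q$ vanishes at the
end of the arc and is negative before, so $V$ decreases away from $\rho$. With
(I) this proves:

\medskip\noindent
{\bf (II)} {\em Let $k$ be arbitrary, and let $T^A$ fall under (a), or under (b)
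with $|p_A|\le25$. In every vacuum one of the following holds, up to a modular
transformation:}
\begin{equation}\label{list}
\begin{array}{ll}
T^A=\rho, & \lambda_A>-1,\\[2pt]
T^A=1, & -1-Y_*\le\lambda_A<Y_*-1,\\[2pt]
T^A>1\ \text{real},\qquad & \lambda_A=-(1+Y-X^2)<-1-Y_* .
\end{array}
\end{equation}
{\em Conversely, the Hessian in $T^A$ is positive definite in the first case, in
the second case if $\lambda_A\ne-1-Y_*$, and in the third case if $p_A>0$.}

\medskip
By (\ref{lambda}), every Minkowski vacuum therefore has $T^A\in\{1,\rho\}$. For
$p_A>0$ the same holds in every de Sitter vacuum. For a hidden $E_8$ we have
$0\le p_A\le1$, so this covers all moduli that appear in the potential. The
auxiliary fields of these moduli are proportional to $\bar X_A$ and vanish. The
dilaton-dominated vacua of \cite{BGW} are thus the only type with $V\ge0$, even
among metastable vacua and however the dilaton is stabilized. A self-dual modulus
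does not mix with any other field in the Hessian, because $d\phi=dN=0$ there.

As an example, take three moduli and $\delta_A=0$, as in \cite{GL}. Here $k$ may
be any function of $S$ and $\bar S$. We have $\lambda_A=V/m^2=A_S-3+\sum_BN_B$ for
all $A$, where $A_S=|\Omega'/\Omega+k_S|^2/k_{S\bar S}$. At a given value of the
dilaton the complete list of local minima in the moduli is
\begin{center}
\begin{tabular}{l|l|c}
range of $A_S$ & $(T^1,T^2,T^3)$ & number of minima\\ \hline
$0\le A_S<2-Y_*$ & $(t,t,t)$, $t>1$ & 1\\
$2-Y_*\le A_S\le2$ & $(1,1,1)$ & 1\\
$2<A_S<2+Y_*$ & each $T^A\in\{1,\rho\}$ & 8\\
$2+Y_*\le A_S$ & $(\rho,\rho,\rho)$ & 1
\end{tabular}
\end{center}
where $t$ is the unique solution of
\begin{equation}\label{t}
Y(t)+2X(t)^2=2-A_S .
\end{equation}

To see this, suppose that one modulus is not self-dual. Then $\lambda<-1-Y_*$, so
by (\ref{list}) none of them is. They are all equal, because $\dot\cX$ is
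strictly increasing. The condition $\lambda=-2\dot\cX$ is then (\ref{t}). Its
left side equals $2\dot\cX+3\cX^2-1$ and increases from $Y_*$ to infinity. If
instead all moduli are self-dual, then $\lambda=A_S-3$, and (\ref{list}) gives the
other three rows.

The points in the last two rows have positive Hessians. In each of the first two
rows there is a single candidate, and it must be a minimum because $V\to+\infty$
when any $x_A\to\infty$. For $A_S=0$, eq.~(\ref{t}) determines the value
$t\simeq1.23$ of \cite{FILQ}. The bound $2+Y_*$ is the number $3.5964$ of
\cite{LRW,KW}. What is new in the table is that there are no other minima.

\vspace{1cm}

Several condensates together with a Green--Schwarz term fall under neither (a)
nor (b). We now treat this case for $k=-\ln\sigma$. With
$R_A=\Omega+\delta_A\Omega'$ the potential is $V=e^{\sum\phi_A}f$, where
\begin{equation}\label{f}
\begin{gathered}
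f=\sigma|\Omega'|^2-2\re(\Omega'\bar\Omega)-\frac{2|\Omega|^2}{\sigma}
 +\sum_Bw_BN_B,\\
w_B=\frac{|R_B|^2}{\sigma+\delta_B}.
\end{gathered}
\end{equation}
Suppose that there is a vacuum with $f\ge0$, with $(\Omega,\Omega')\ne(0,0)$, and
with $0\le\delta_B\le\sigma/3$ for all $B$. We derive a contradiction.

Vary one modulus at fixed $S$, and put $\kappa=\delta/\sigma\le1/3$. Since
$\partial\sigma/\partial\phi=-\delta$, we have, up to the common factor
$e^{\sum\phi_A}$,
\begin{equation}\label{Fder}
\begin{aligned}
F_\phi&=f-\delta f_\sigma,&\qquad
F_{\phi\phi}&=2F_\phi-f+\delta^2f_{\sigma\sigma},\\
F_N&=w,& F_{\phi N}&=w\Big(1+\frac{\kappa}{1+\kappa}\Big).
\end{aligned}
\end{equation}
The $\sigma$-derivatives are taken at fixed $\Omega$, $\Omega'$ and $N_B$. From
(\ref{f}),
\[
\sigma f_\sigma\le\sigma|\Omega'|^2+\frac{2|\Omega|^2}{\sigma}
\le f+2\re(\Omega'\bar\Omega)+\frac{4|\Omega|^2}{\sigma}.
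\]
Using $\delta\Omega'=R-\Omega$, this gives
\[
\sigma F_\phi\ge(1-\kappa)\sigma f-2\re(R\bar\Omega)+(2-4\kappa)|\Omega|^2 .
\]
We also have $\sigma w\ge\frac34|R|^2$, so
\begin{equation}\label{ineq1}
\sigma\Big(F_\phi+\frac52F_N\Big)\ge
\frac23\sigma f+\frac{15}{8}|R|^2-2|R||\Omega|+\frac23|\Omega|^2>0 .
\end{equation}
The last inequality is strict because the quadratic form is positive definite,
and because $f>0$ when $\Omega=0$.

If $F_N=0$, then (\ref{ineq1}) gives $F_\phi>0$, and stationarity forces $X=0$.
If $F_N>0$, then by (I) the modulus is self-dual, real, or on the open arc. For
real $T>1$, (\ref{second}) and (\ref{axis}) give
$F_\phi<-(1+Y_*)F_N<-\frac52F_N$, contrary to (\ref{ineq1}).

For the arc we need the second derivative. Put $\Phi=\sigma\Omega'-\Omega$. From
(\ref{f}),
\[
\frac{\sigma^2}{2}f_{\sigma\sigma}\le\sum_Bw_BN_B-\frac{2|\Omega|^2}{\sigma}
=f+\frac{|\Omega|^2-|\Phi|^2}{\sigma}\le f+\frac{|R|^2}{\sigma}.
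\]
The last step is trivial if $|\Phi|\ge|\Omega|$. Otherwise
$\re(\Omega'\bar\Omega)>0$, and then $|R|\ge|\Omega|$. It follows that
\[
\delta^2f_{\sigma\sigma}\le2\kappa^2\,[f+(1+\kappa)w]\le f+w/3 .
\]
At a stationary point on the arc $F_\phi=-2w\dot\cX$ and $\dot\cX<1/2$, so
(\ref{Fder}) gives
\[
F_{\phi\phi}+4F_{\phi N}\dot\cX
\le\frac w3+\frac{4\kappa}{1+\kappa}\,w\dot\cX<w .
\]
By (\ref{second}) and (\ref{arc}), $\ddot V<(1-40)\,w\cX^2<0$. The arc is
excluded, and so all moduli are self-dual.

The last step is the known instability of a tree-level dilaton that breaks
supersymmetry on its own \cite{BdA,LRW}. At fixed self-dual moduli $\sigma$ differs
from $S+\bar S$ by a constant, and $f=(|\Phi|^2-3|\Omega|^2)/\sigma$. Hence
\[
\partial_Sf=\Omega''\bar\Phi-\frac{2\bar\Omega\Phi}{\sigma^2},\qquad
\partial_S\partial_{\bar S}f=\sigma|\Omega''|^2
 -\frac{2(|\Phi|^2+|\Omega|^2)}{\sigma^3}.
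\]
Our assumptions imply $\Phi\ne0$ and $|\Phi|^2\ge3|\Omega|^2$. Stationarity then
gives $|\Omega''|=2|\Omega|/\sigma^2$, and so
$\partial_S\partial_{\bar S}f=2(|\Omega|^2-|\Phi|^2)/\sigma^3<0$. This is the
contradiction we wanted.

\medskip\noindent
{\bf (III)} {\em Let $k=-\ln\sigma$ and let $\Omega$ be any holomorphic function.
In the region where $0\le\delta_A\le\sigma/3$ for all $A$, the potential
(\ref{V}) has no local minimum with $V>0$. A local minimum with $V=0$ has
$\Omega=\Omega'=0$ and is supersymmetric.}

\medskip
Without a Green--Schwarz term this holds at every coupling. For
$0\le\delta_A\le30/8\pi^2$ it holds for $g^2\le8\pi^2/45\simeq1.75$, which
includes the unification value $g^2\simeq1/2$.

\vspace{1cm}

The two theorems of \cite{LRW} for a vanishing F-term hold for any additional
factor $H(T)$, and the numerical results of \cite{GIU} suggest that the same might
be true of (III). It is not. Take the tree-level K\"ahler potential and
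\begin{equation}\label{WH}
W=\sum_{a=1}^4c_ae^{-S/b_a}\ \prod_{A=1}^3\frac{P_A(j(T^A))}{\eta(T^A)^2},
\end{equation}
with distinct $b_a>0$ and polynomials $P_A$ of degree at most three. We treat at
the same time the model of \cite{GIU,LRW} with one overall modulus, in which the
product is replaced by $P(j(T))/\eta(T)^6$. In both models
\[
K=-\sum_in_i\ln(z_i+\bar z_i),\qquad W=\prod_iW_i(z_i),\qquad\sum_in_i=4 .
\]

Choose any point $z_i^0$ at which no modulus is equivalent to $1$ or $\rho$. The
value and the first three derivatives of each $W_i$ at this point can be
prescribed freely. For the dilaton this is a Vandermonde system for the $c_a$.
For a modulus it follows from $j'\ne0$.

Introduce the disc coordinates
$v_i=(z_i-z_i^0)/(z_i+\bar z_i^0)=\xi_i+i\zeta_i$. Then $z_i+\bar z_i$ is a
constant multiple of $(1-|v_i|^2)/|1-v_i|^2$, and
\[
G=G_0+\sum_in_i\left[-\ln(1-|v_i|^2)+\psi_i(v_i)+\overline{\psi_i(v_i)}\,\right],
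\]
where $n_i\psi_i=\ln[W_i/W_i(z_i^0)]+n_i\ln(1-v_i)$. We use the freedom in the
$W_i$ to set
\[
\psi_i=\alpha v_i+\frac{\beta}{2}v_i^2+\frac{\gamma}{6}v_i^3+O(v_i^4),
\]
with real coefficients that depend on a number $u\in(0,1)$:
\begin{equation}
\begin{gathered}
4\alpha^2=3+u,\qquad\beta=-1-u,\qquad\alpha\gamma=2\alpha^2+\mu,\\
\mu=2u^2+\frac{11u+1}{2}.
\end{gathered}
\end{equation}

The potential is $V=e^G(\sum_iA_i-3)$ with
$A_i=n_i|\bar v_i+(1-|v_i|^2)\psi_i'|^2$. Let $\Lambda=2\alpha\sum_in_i\xi_i$. To
second order,
\[
\begin{aligned}
G-G_0&=\Lambda+\sum_in_i\left[-u\,\xi_i^2+(2+u)\,\zeta_i^2\right],\\
\sum_iA_i-3&=u-u\Lambda+\sum_in_i\left[(u^2+\mu)\,\xi_i^2
 +\big((2+u)^2-4\alpha^2-\mu\big)\,\zeta_i^2\right].
\end{aligned}
\]
The linear terms cancel in $V$, and we are left with
\begin{equation}
e^{-G_0}V=u-\frac u2\Lambda^2
 +\sum_in_i\left[\mu\,\xi_i^2+(2u^2+5u+1-\mu)\,\zeta_i^2\right]+O(|v|^3).
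\end{equation}
The Cauchy--Schwarz inequality gives $\Lambda^2\le4(3+u)\sum_in_i\xi_i^2$.
Inserting the value of $\mu$, we obtain
\begin{equation}\label{dS}
e^{-G_0}V\ge u+\frac{1-u}{2}\sum_in_i|v_i|^2+O(|v|^3).
\end{equation}
The fields $\sqrt{n_i}\,v_i$ are canonically normalized at $v=0$. Therefore:

\medskip\noindent
{\bf (IV)} {\em Take the tree-level K\"ahler potential, with three moduli or with
one overall modulus. For every point at which no modulus is self-dual, every
$m>0$ and every $0<u<1$, there is a superpotential of the form (\ref{WH}) for which
this point is a strict local minimum with $V=u\,m^2$. The squared masses of the
dilaton and the moduli are at least $(1-u)\,m^2/2$.}

\medskip
These minima are non-degenerate, so they persist on an open set of coefficients.
The range of $u$ cannot be extended beyond $1$. It is shown in \cite{GRS} that at
a stationary point the average squared mass of the two sgoldstinos is
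$m^2[2-(3+u){\cal R}]$, where ${\cal R}$ is the holomorphic sectional curvature in
the goldstino direction. In our case
${\cal R}=\sum_i2A_i^2/[n_i(3+u)^2]\ge1/2$, so this average is at most
$(1-u)m^2/2$. The minima (\ref{dS}) saturate that bound. The idea of tuning the
derivatives of $W$ at a point is also taken from \cite{GRS}, where $W$ is
unrestricted. Result (IV) shows that it succeeds for a factorized and modular
covariant $W$, whose mixed derivatives are not free.

\vspace{1cm}

In summary, the duality invariant potential of gaugino condensation with Dedekind
thresholds can be analysed exactly on the whole moduli space. Its stationary
points lie on the curves proposed in \cite{CFILQ}. For one condensate, or without
a Green--Schwarz term, the moduli in a vacuum are given by the list (\ref{list}).
At weak coupling no choice of condensates produces a de Sitter minimum with the
one-loop K\"ahler potential. One known way out is a non-perturbative correction to
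the K\"ahler potential of the dilaton \cite{BGW,LRW}. We have found a second one,
a modular function in the superpotential, which requires F-terms for both the
dilaton and the moduli.

Some questions remain open. When several condensates, a Green--Schwarz term and a
non-perturbative $k$ are all present, only (I) applies. We have not included
matter expectation values or threshold corrections beyond those in (\ref{model}).
Finally, (IV) is a statement about the effective supergravity, and we do not know
whether the coefficients it requires occur in a string compactification.

\end{document}
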